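\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Cl}{\mathrm{Cl}}
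\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{c_{\textup{PSTV-A}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Squareful values of binary quadratic forms]{On squareful values of binary quadratic forms and the leading constant for Campana points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shute's asymptotic formula for the number of squareful values of $ax^2+by^2$, and of the resulting counterexample to the leading constant conjectured by Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado. By factorising in $\Q(\sqrt{-ab})$, we replace an infinite family of conics by one planar region and finitely many lattices. The error term improves from $O(B^{85/86+\eps})$ to $O(B^{2/3+\eps})$, and the two constants can be compared by hand.
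\end{abstract}

\subjclass{11D45 (primary), 11R11, 14G05 (secondary)}
\keywords{Campana points, squareful numbers, binary quadratic forms}

\maketitle

\section{Introduction}

Campana points are rational points which meet a weighted boundary divisor, at each prime, either not at all or with high multiplicity. Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTVA} proposed an analogue of Manin's conjecture for them, which we call the \emph{PSTV-A conjecture}. The simplest examples involve \emph{squareful} integers, those which no prime divides exactly once, and were already studied in \cite{BVV} and \cite{VV}. The work of Streeter \cite{Streeter} and Shute \cite{Shute} showed that the conjectured leading constant needs correcting, and a replacement has been put forward by Chow, Loughran, Takloo-Bighash and Tanimoto \cite{CLTBT}.

This paper concerns Shute's counterexample. Fix coprime squarefree positive integers $a,b\equiv 1\Mod 4$, write $F(x,y)=ax^2+by^2$, and let
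$$
N(B)=\frac12\#\left\{(x,y)\in\Z^2:\ \gcd(x,y)=1,\ |x|,|y|\leq B,\ F(x,y)\textrm{ squareful}\right\}.
$$
This function counts Campana points on $(\PP^1,\frac12V(F))$ with respect to the height $H([x:y])=\max(|x|,|y|)$. Shute \cite[Theorem 1.5]{Shute} proves that $N(B)=cB+O(B^{85/86+\eps})$ for an explicit constant $c$. He deduces \cite[Corollary 1.7]{Shute} that the PSTV-A conjecture is false for $(a,b)=(37,109)$, whichever thin set is removed.

His proof treats the conics $ax^2+by^2=u^2v^3$, with $v$ squarefree, one at a time. For small $v$ it adapts the uniform count of Sofos \cite{Sofos}, starting from a small point supplied by a theorem of Dietmann \cite{Dietmann}. For large $v$ it uses a bound of Browning and Gorodnik \cite{BG}. The constant is then identified through equidistribution on conics and the local densities in \cite{BVV}. Pohl \cite{Pohl} has recently followed the same route for the variant in which the primes dividing $ab$ are exempt from the squareful condition, obtaining the error term $O(B^{43/44+\eps})$. A second approach is harmonic analysis on adelic tori, which gives asymptotic formulas for norm forms \cite{Streeter} and for toric orbifolds \cite{SS}.

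We shall see that a single lattice point estimate suffices. To state the result, put
\begin{equation}\label{eq:sigma}
\sigma_\infty=\int_{\R}\frac{\dd z}{\max(|z|,1)\sqrt{az^2+b}}
=2\left(\frac{\sinh^{-1}\sqrt{a/b}}{\sqrt a}+\frac{\sinh^{-1}\sqrt{b/a}}{\sqrt b}\right).
\end{equation}
For odd $n$ and $v$, let $\gamma(n)=\prod_{p\mid n}(1+p^{-1})^{-1}$ and
$$
\rho(a,b,v)=\prod_{p\mid a}\left(1+\leg{bv}{p}\right)\prod_{p\mid b}\left(1+\leg{av}{p}\right)\prod_{p\mid v}\left(1+\leg{-ab}{p}\right).
$$

\begin{theorem}\label{thm:main}
Let $\eps>0$. Then $N(B)=cB+O_{a,b,\eps}(B^{2/3+\eps})$, where
\begin{equation}\label{eq:c}
c=\frac{2\sigma_\infty}{\pi^2}\sum_{\substack{v\geq1\\ v\equiv1\Mod4}}\frac{\mu^2(abv)\gamma(abv)\rho(a,b,v)}{v^{3/2}}.
\end{equation}
For squarefree $v$, the term of index $v$ is the leading constant for the contribution of the conic $ax^2+by^2=u^2v^3$.
\end{theorem}

The expression \eqref{eq:c} is the one in \cite[Section 6.2]{Shute}, so Theorem \ref{thm:main} contains \cite[Theorem 1.5]{Shute}. We write $\cP$ for the conjectured constant.

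\begin{corollary}\label{cor:counter}
Let $a,b\equiv1\Mod4$ be distinct primes with $\leg ab=-1$, and suppose that none of $3,5,7$ splits in $\Q(\sqrt{-ab})$. Then $c<\cP$, and the PSTV-A conjecture fails for $(\PP^1,\frac12V(F))$, its standard model over $\Z$ and the height $H$. In particular, it fails for $(a,b)=(37,109)$ and for $(a,b)=(5,17)$.
\end{corollary}

The idea is to apply the decomposition $u^2v^3$ to an ideal of norm $F(x,y)$, instead of to the integer $F(x,y)$. Once $\fv$ is fixed, counting the ideals $\fu^2\fv^3$ means counting points of finitely many fixed lattices in a rotated and dilated copy of one fixed region. Uniformity in $\fv$ is therefore automatic, and the error terms can be summed over all $\fv$ at once. We need no small point on a conic and no division into ranges. The power saving rests only on unique factorisation of ideals and the finiteness of the class group. Gauss's genus theory is used afterwards, to put the constant in the form \eqref{eq:c}.

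The tools are classical. Summing a count of squares over the cubic part is how Erd\H{o}s and Szekeres \cite{ES} counted squareful integers, and counting the ideals in a class as lattice points goes back to Dirichlet and Dedekind. The arithmetic of the underlying field is also central to \cite{Streeter}, where it enters through Hecke characters. In Corollary \ref{cor:counter}, the device of making the conic with $v=1$ insoluble and the small primes irrelevant is Shute's. We replace his numerical evaluation of Euler products by a short inequality.

\section{The Manin-type conjecture for Campana points}\label{sec:conj}

We recall the conjecture only for the orbifold $(X,D)=(\PP^1,\frac12V(F))$ with the model $\PP^1_\Z$. The letter $p$ denotes a prime, $\nu_p$ the $p$-adic valuation, and $w$ a place of $\Q$. Let $\Omega_p$ be the set of points of $\PP^1(\Q_p)$ whose primitive coordinates $(x,y)\in\Z_p^2$ satisfy $\nu_p(F(x,y))\neq1$, and let $\Omega_\infty=\PP^1(\R)$. Each $\Omega_w$ is open and closed. The set $\mc C$ of \emph{Campana points} consists of the rational points which lie in every $\Omega_p$. Thus $N(B)=\#\{P\in\mc C:H(P)\leq B\}$.

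A subset of $\PP^1(\Q)$ is \emph{thin} if, apart from finitely many points, it is covered by finitely many sets $\varphi(V(\Q))$, where $V$ is an integral projective curve and $\varphi\colon V\to\PP^1$ has degree at least $2$. As $-(K_X+D)$ has degree $1$, \cite[Conjecture 1.1]{PSTVA} reads as follows.

\begin{conjecture}[Pieropan, Smeets, Tanimoto, V\'arilly-Alvarado]\label{conj}
If $\mc C$ is not thin, then for some thin set $\mc T\subset\mc C$ we have
$$\#\{P\in\mc C\setminus\mc T: H(P)\leq B\}\sim\cP B.$$
\end{conjecture}

The constant is defined in \cite[Section 3.3]{PSTVA} as a product $\alpha\beta\tau$. Here $\alpha=\frac12$ and $\beta=1$, while $\tau$ is a volume for the measure $\tau_\infty\prod_p(1-p^{-1})\tau_p$, where in the coordinate $z=x/y$ we have
$$\dd\tau_w=\frac{\dd z}{\max(|z|_w,1)\,|az^2+b|_w^{1/2}}.$$
Two choices are offered for the set whose volume is taken. One is the Brauer--Manin set, which is all of $\prod_w\Omega_w$ because $\operatorname{Br}\PP^1=\operatorname{Br}\Q$. The other is the closure of $\mc C$, and Lemma \ref{lem:dense} will show that this is the same set. Hence, as in \cite[Section 6.1]{Shute},
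\begin{equation}\label{eq:cP}
\cP=\frac{\sigma_\infty}{2}\prod_p(1-p^{-1})\sigma_p,\qquad\textrm{where }\sigma_p=\tau_p(\Omega_p).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

Put $m=ab$ and $K=\Q(\sqrt{-m})\subset\C$. Since $m\equiv1\Mod4$ is squarefree, the ring of integers of $K$ is $\OO=\Z[\sqrt{-m}]$, and the ramified primes are those dividing $2m$. An ideal $\fc$ is a lattice in $\C$ of covolume $\sqrt m\,\Nm\fc$. Ideals are nonzero and integral unless they are written with negative exponents. Implied constants depend at most on $a$, $b$ and $\eps$.

\subsection{From squareful values to ideals}
The lattice $\fa=a\Z+\sqrt{-m}\,\Z$ is an ideal of norm $a$. We identify $\Z^2$ with $\fa$ by
$$(x,y)\longmapsto\xi=ax+y\sqrt{-m},\qquad\textrm{so that }|\xi|^2=aF(x,y).$$
The condition $|x|,|y|\leq B$ becomes $\xi\in B\mc R$, where $\mc R\subset\C$ is the rectangle corresponding to $[-1,1]^2$. For $\xi\neq0$ we write $(\xi)=\fa\fn$. Then $\fn$ is an ideal of norm $F(x,y)$.

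Call an ideal \emph{separated} if it is coprime to its complex conjugate. Equivalently, all its prime factors are split and no two of them are conjugate. Call it \emph{squareful} if no prime ideal divides it exactly once.

\begin{lemma}\label{lem:ideals}
The pair $(x,y)$ is coprime with $F(x,y)$ squareful if and only if $\fn$ is separated and squareful.
\end{lemma}

\begin{proof}
A prime $p$ divides both $x$ and $y$ exactly when $\xi\in p\fa$, that is, when $(p)\mid\fn$. So $(x,y)$ is coprime if and only if $\fn$ has no inert factor, no pair of conjugate split factors and no repeated ramified factor. In that case, a ramified factor above $p$ would give $\nu_p(F(x,y))=1$. Hence $\fn$ is separated if and only if $(x,y)$ is coprime and $\nu_p(F(x,y))\neq1$ for all $p\mid 2m$. Finally, a separated ideal has the same exponents in its factorisation as its norm does.
\end{proof}

\subsection{The lattice point count}
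For an ideal $\fk$, let $r(\fk)$ be the number of square roots of the class of $\fa\fk$ in the class group $\Cl$ of $K$, and define
$$M(\fk,B)=\#\left\{\xi\in K^\times\cap B\mc R:\ (\xi)=\fa\fk\fu^2\textrm{ for some ideal }\fu\right\}.$$

\begin{lemma}\label{lem:count}
Let $t=B/\sqrt{\Nm\fk}$. Uniformly for all ideals $\fk$ and all $B>0$, we have
$$M(\fk,B)=r(\fk)\sigma_\infty t+O\big(\min(t,t^{1/2})\big).$$
\end{lemma}

\begin{proof}
Fix, independently of $\fk$, one ideal $\fc$ in each class. Every ideal $\fu$ equals $\lambda\fc^{-1}$ for exactly one $\fc$ and exactly $|\OO^\times|$ nonzero elements $\lambda\in\fc$. The equation $(\xi)=\fa\fk\fu^2$ then says that $\xi=\theta\lambda^2$, where $\theta$ generates $\fa\fk\fc^{-2}$. Since $\xi$ determines $\fu$, we obtain
\begin{equation}\label{eq:param}
|\OO^\times|\,M(\fk,B)=\sum_{\substack{\fc,\,\theta\\ (\theta)=\fa\fk\fc^{-2}}}\#\left\{\lambda\in\fc\setminus\{0\}:\ \lambda\in\sqrt{B/\theta}\;\mc W\right\},
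\end{equation}
where $\mc W=\{z\in\C:z^2\in\mc R\}$. The sum has $|\OO^\times|\,r(\fk)\ll1$ terms.

The region $\mc W$ is bounded, and its boundary consists of finitely many smooth arcs. The map $z\mapsto z^2$ is two-to-one with Jacobian $4|z|^2$, so
$$
\operatorname{area}(\mc W)=\frac12\iint_{\mc R}\frac{\dd\operatorname{Re}\xi\dd\operatorname{Im}\xi}{|\xi|}
=\frac{\sqrt{am}}2\iint_{[-1,1]^2}\frac{\dd x\dd y}{\sqrt{F(x,y)}}=\sqrt{am}\,\sigma_\infty.
$$
For the last step, substitute $x=zy$ and integrate over $|y|\leq1/\max(|z|,1)$.

For every $\zeta\in\C^\times$, we claim that
\begin{equation}\label{eq:gauss}
\#\left\{\lambda\in\fc\setminus\{0\}:\lambda\in\zeta\mc W\right\}
=\frac{|\zeta|^2\operatorname{area}(\mc W)}{\sqrt m\,\Nm\fc}+O\big(\min(|\zeta|^2,|\zeta|)\big).
\end{equation}
If $|\zeta|$ is smaller than a suitable constant, then the left side vanishes and the claim is trivial. Otherwise, the boundary of $\zeta\mc W$ has length $O(|\zeta|)$, whatever the argument of $\zeta$. It therefore meets $O(|\zeta|)$ cells of the fixed lattice $\fc$, and the claim follows.

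Take $\zeta=\sqrt{B/\theta}$. As $|\theta|=\sqrt{a\Nm\fk}/\Nm\fc$, we have $|\zeta|^2=t\,\Nm\fc/\sqrt a$. Thus each term of \eqref{eq:param} equals $\sigma_\infty t+O(\min(t,t^{1/2}))$.
\end{proof}

\subsection{The asymptotic formula for $N(B)$}
A squareful ideal is uniquely of the form $\fu^2\fv^3$ with $\fv$ squarefree. If it is separated, then $\fv$ lies in the set $\mc V$ of squarefree separated ideals. The norm $v$ of any $\fv\in\mc V$ is squarefree and coprime to $2m$, and for each such integer $v$ we have
\begin{equation}\label{eq:numberv}
\#\{\fv\in\mc V:\Nm\fv=v\}=\prod_{p\mid v}\left(1+\leg{-m}{p}\right)\leq2^{\omega(v)},
\end{equation}
where $\omega(v)$ is the number of prime factors of $v$.

Fix $\fv\in\mc V$ of norm $v$. For each prime $p$, let
$$
\fq_p=\begin{cases}
\textrm{the prime ideal above }p,&\textrm{if }p\mid2m,\\
\textrm{the prime factor of }\overline{\fv}\textrm{ above }p,&\textrm{if }p\mid v,\\
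(p),&\textrm{otherwise.}
\end{cases}
$$
Then $\fu^2\fv^3$ is separated if and only if no $\fq_p$ divides $\fu$. The ideals $\fq_p$ are pairwise coprime, and $\Nm\fq_p$ is $p$ if $p\mid2mv$ and $p^2$ otherwise. Writing $\fq_d=\prod_{p\mid d}\fq_p$, Lemma \ref{lem:ideals} and inclusion--exclusion give
\begin{equation}\label{eq:sieve}
2N(B)=\sum_{\fv\in\mc V}\sum_{d\geq1}\mu(d)M(\fv^3\fq_d^2,B).
\end{equation}

We may suppose that $s=\frac23+\eps\leq1$, so that $\min(t,t^{1/2})\leq t^s$ for all $t>0$. We apply Lemma \ref{lem:count} to every term of \eqref{eq:sieve}, with $t=Bv^{-3/2}/\Nm\fq_d$. Multiplying a class by a square does not change its number of square roots, so $r(\fv^3\fq_d^2)=r(\fv)$. Moreover,
$$
\sum_d\frac{\mu(d)}{\Nm\fq_d}=\frac{6}{\pi^2}\prod_{p\mid2mv}(1+p^{-1})^{-1}=\frac{4\gamma(mv)}{\pi^2},
\qquad
\sum_d\frac{\mu^2(d)}{(\Nm\fq_d)^s}\ll2^{\omega(v)},
$$
the latter because $2s>1$. The inner sum in \eqref{eq:sieve} is therefore
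\begin{equation}\label{eq:fibre}
\frac{4\sigma_\infty}{\pi^2}\cdot\frac{r(\fv)\gamma(mv)}{v^{3/2}}B+O\left(\frac{2^{\omega(v)}B^s}{v^{3s/2}}\right).
\end{equation}
Since $3s/2>1$, the series $\sum_v4^{\omega(v)}v^{-3s/2}$ converges. In view of \eqref{eq:numberv}, we may sum \eqref{eq:fibre} over all of $\mc V$ to get
\begin{equation}\label{eq:asymp}
N(B)=\frac{2\sigma_\infty}{\pi^2}\Bigg(\sum_{\fv\in\mc V}\frac{r(\fv)\gamma(m\Nm\fv)}{(\Nm\fv)^{3/2}}\Bigg)B+O(B^{2/3+\eps}).
\end{equation}

\subsection{The leading constant}
For each prime $p\mid m$, the rule $\chi_p(\fn)=\leg{\Nm\fn}{p}$, for ideals $\fn$ of norm prime to $p$, defines a quadratic character of $\Cl$. Indeed, if $\fn$ and $\fn'$ lie in the same class, then $\fn\overline{\fn'}$ is principal, and its norm $x^2+my^2$ is a square modulo $p$. For the discriminant $-4m$ with $m\equiv1\Mod4$, Gauss's genus theory states that the map
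$$(\chi_p)_{p\mid m}\colon\Cl/\Cl^2\longrightarrow\{\pm1\}^{\omega(m)}$$
is an isomorphism. (See \cite[Theorem 3.15, Lemma 3.17 and Theorem 5.30]{Cox}. The further character modulo $4$ used there is the product of the $\chi_p$.) A class $A$ thus has $\prod_{p\mid m}(1+\chi_p(A))$ square roots.

If $p\mid b$, then $\chi_p(\fa\fv)=\leg{av}{p}$. If $p\mid a$, we write $(\sqrt{-m})=\fa\fb$ with $\Nm\fb=b$, and find that $\chi_p(\fa\fv)=\chi_p(\fb\fv)=\leg{bv}{p}$. Together with \eqref{eq:numberv}, this shows that
$$\sum_{\fv\in\mc V,\ \Nm\fv=v}r(\fv)=\rho(a,b,v)$$
for every squarefree $v$ coprime to $2m$. If this number is nonzero, then the Jacobi symbols $\leg{bv}{a}$, $\leg{av}{b}$ and $\leg{-ab}{v}$ all equal $1$. Their product is $\leg{-1}{v}$ by quadratic reciprocity, so $v\equiv1\Mod4$. Hence the constant in \eqref{eq:asymp} is \eqref{eq:c}. The points with $F(x,y)=u^2v^3$ are exactly those with $\Nm\fv=v$, so the last assertion of Theorem \ref{thm:main} follows from \eqref{eq:fibre}. The proof is complete.\qed

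\section{Proof of Corollary \ref{cor:counter}}

\subsection{Thin sets}
We first check the hypothesis of Conjecture \ref{conj}. The following lemma is known in much greater generality (see \cite[Theorem 1.1]{Wei}, and also \cite{NS}), but Lemma \ref{lem:ideals} gives a direct proof.

\begin{lemma}\label{lem:dense}
The set $\mc C$ is dense in $\prod_w\Omega_w$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of places containing $\infty$ and the primes dividing $2m$, and let $U_w\subset\Omega_w$ be nonempty open sets for $w\in S$. By weak approximation on $\PP^1$, there is a coprime pair $(x,y)$ with $[x:y]\in U_w$ for all $w\in S$. Define $\xi$ and $\fn$ as before. The proof of Lemma \ref{lem:ideals} shows that $\fn$ is separated, and no prime ideal above $S$ divides it exactly once.

Let $\fn'$ be the part of $\fn$ prime to $S$, and let $\eta$ generate $(\fn')^h$, where $h=|\Cl|$. For every $k\geq1$, the ideal $\fn(\fn')^{hk}$ is separated and squareful, so $\xi\eta^k\in\fa$ corresponds to a point of $\mc C$. By the pigeonhole principle, we can choose $k$ so that $\eta^k$ has argument as close to $0$ as we wish, and is congruent to $1$ modulo any given power of each prime in $S$. The corresponding point then lies in $U_w$ for all $w\in S$.
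\end{proof}

Nakahara and Streeter \cite[Theorem 1.1 and its proof]{NS} show the following. If $\mc T\subset\mc C$ is thin and $S$ is a finite set of places, then there is a finite set of places $S'$, disjoint from $S$, such that $\mc T$ is not dense in $\prod_{w\in S'}\Omega_w$. (They impose the Campana condition on each component of the boundary over $\Z_p$. Here these components are disjoint, so the definitions agree.) With Lemma \ref{lem:dense}, it follows that $\mc C\setminus\mc T$ is dense in $\prod_w\Omega_w$ for every thin $\mc T$. In particular $\mc C$ is not thin, and removing a thin set does not alter the closure used in Section \ref{sec:conj}.

\subsection{The constant from the PSTV-A conjecture}
We now recover the value of $\cP$ found in \cite[Theorem 6.1]{Shute}.

\begin{lemma}\label{lem:local}
If $p\mid2m$, then $\sigma_p=1$. Otherwise $\sigma_p=1+p^{-1}+\big(1+\leg{-m}{p}\big)p^{-3/2}$.
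\end{lemma}

\begin{proof}
In primitive coordinates, $\tau_p$ is $|F(x,y)|_p^{-1/2}$ times the measure $\dd z/\max(|z|_p,1)^2$. The latter gives mass $p^{-1}$ to each of the $p+1$ residue discs of $\PP^1(\Q_p)$. So a disc on which $F$ is a unit contributes $p^{-1}$ to $\sigma_p$.

If $p\mid2m$, there is exactly one other disc. On it $\nu_p(F)=1$, since $m$ is squarefree and $a\equiv b\equiv1\Mod4$, so it contributes nothing. If $p\nmid2m$, there are $1+\leg{-m}{p}$ other discs. By Hensel's lemma, on each of them $|F|_p=|z-z_0|_p$ for a simple root $z_0$. Each therefore contributes $\sum_{j\geq2}(1-p^{-1})p^{-j/2}=p^{-1}+p^{-3/2}$.
\end{proof}

Let $f$ be the multiplicative function, supported on the squarefree integers coprime to $2m$, with
$$f(p)=\frac{1+\leg{-m}{p}}{(1+p^{-1})p^{3/2}}\qquad(p\nmid2m),$$
and put $R=2\sigma_\infty\gamma(m)/\pi^2$. By \eqref{eq:cP} and Lemma \ref{lem:local},
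\begin{equation}\label{eq:cPsum}
\cP=R\prod_p(1+f(p))=R\sum_{v\geq1}f(v).
\end{equation}

\subsection{Comparison of $c$ and $\cP$}
Let $a$ and $b$ be as in Corollary \ref{cor:counter}. Then \eqref{eq:c} becomes
$$c=R\sum_{v\equiv1\Mod4}f(v)\left(1+\leg{bv}{a}\right)\left(1+\leg{av}{b}\right).$$
The product of the two brackets is at most $4$, and it vanishes at $v=1$. Setting $T=\sum_{v\equiv1\Mod4}f(v)$ and using \eqref{eq:cPsum}, we have
$$c\leq4R(T-1),\qquad\cP\geq RT.$$
To prove that $c<\cP$, it is thus enough to show that $T<4/3$.

For $j\in\{1,3\}$, let $s_j=\sum_{p\equiv j\Mod4}f(p)$. An odd squarefree integer is $1$ modulo $4$ precisely when an even number of its prime factors are $3$ modulo $4$. Hence $T\leq e^{s_1}\cosh s_3$. By hypothesis $f(p)=0$ for $p\leq7$. Every larger prime lies in one of the progressions $n+12k$, with $k\geq0$ and $n\in\{11,13,17,19\}$, and satisfies $f(p)\leq2p^{-3/2}$. By convexity,
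$$\sum_{k\geq0}\frac{2}{(n+12k)^{3/2}}\leq\frac16\int_{n-6}^\infty\frac{\dd x}{x^{3/2}}=\frac1{3\sqrt{n-6}}.$$
Consequently
$$s_1\leq\frac13\left(\frac1{\sqrt7}+\frac1{\sqrt{11}}\right)<\frac14,\qquad s_3\leq\frac13\left(\frac1{\sqrt5}+\frac1{\sqrt{13}}\right)<\frac14.$$
Since $e<25/9$, we conclude that
$$T<e^{1/4}\cosh\tfrac14=\frac{1+\sqrt e}{2}<\frac43.$$

So $c<\cP$. For any set $\mc T$, the number of points of $\mc C\setminus\mc T$ of height at most $B$ is at most $N(B)\sim cB$. As $\mc C$ is not thin, Conjecture \ref{conj} is false.

It remains to check the two examples. We have $\leg{109}{37}=\leg{-2}{37}=-1$, and $-37\cdot109$ is congruent to $2,2,6$ modulo $3,5,7$ respectively. Likewise $\leg{17}{5}=-1$, and $-5\cdot17$ is congruent to $2,0,6$. None of these residues is a nonzero square.\qed

\begin{remark}
The argument of Lemma \ref{lem:local} also applies to the other orbifold in \cite{Shute}, namely $(\PP^1,\frac12[0]+\frac12[1]+\frac12[\infty])$ with the height $\max(|x|,|y|,|x+y|)$. The form $xy(x+y)$ has three simple roots modulo every prime, so $\sigma_p=1+p^{-1}+3p^{-3/2}$. By symmetry, the real density is $3\int_0^1(z(1-z))^{-1/2}\dd z=3\pi$. Here $\alpha=\frac18$, and the definition divides by the exponent $\frac12$ of $B$. The predicted constant is therefore
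$$\frac{3\pi}{4}\prod_p(1-p^{-1})\sigma_p=\frac9{2\pi}\prod_p\left(1+\frac{3p^{-3/2}}{1+p^{-1}}\right),$$
which is the formula in \cite[Theorem 1.2]{Shute}. We do not revisit its numerical value, nor the conditional result \cite[Theorem 1.3]{Shute} on thin sets for that orbifold. Neither plays a part in the counterexample.
\end{remark}

\end{document}
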